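\documentclass[reprint,amsmath,amssymb,aps,pra,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\nn}{\nonumber\\}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Ancilla-assisted schemes outperform all ancilla-free schemes\\ for phase estimation with high loss and thermal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study phase estimation in an interferometer with transmissivity $\eta$ and thermal occupation $n_T$, and determine exactly how much a noiseless ancilla helps at high loss. For $\eta\le(n_T+1)/(n_T+2)$, which includes every $\eta\le1/2$, we show that an ancilla-free probe with $N$ photons in the phase arm has quantum Fisher information at most $4\eta N/[(1-\eta)(2n_T+1)]$. The probe may be non-Gaussian and entangled over any number of modes. Squeezed light approaches this limit, and an ancilla raises it by exactly the factor $(2n_T+1)/(n_T+1)$. The two-mode squeezed vacuum exceeds the ancilla-free limit if and only if $\eta<n_T/(n_T+1)$, a regime in which the channel destroys its entanglement. No advantage remains if the ancilla itself loses half of its light. We also find the exact ancilla-free limit in a range of lower losses, where the optimal probe changes from squeezed light to a non-Gaussian state of photon pairs.
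\end{abstract}

\maketitle

\section{Introduction}

Nonclassical light allows an interferometer to resolve phases below the shot-noise limit \cite{caves,glm}. With loss, the improvement is at most a constant factor, and the task is to find the best constant and the resources needed to reach it \cite{escher}. One such resource is an ancilla, a system that is entangled with the probe and kept away from the noise. For qubit probes, evidence that an ancilla can outperform arbitrary ancilla-free strategies was given in Ref.~\cite{ddm}, using the asymptotic analysis of Ref.~\cite{knysh}.

For optical probes, Huang, Macchiavello, Maccone and Kok \cite{huang} showed that a scheme based on the two-mode squeezed vacuum (TMSV) beats the coherent state at every level of loss, and beats several squeezing schemes at high loss. These comparisons involve particular states, and leave open whether an ancilla can beat \emph{every} ancilla-free probe. For the ultimate precision per photon under pure loss it cannot, because squeezed light approaches a bound that also holds with an ancilla \cite{escher,dbs}. A no-go theorem is also known for lossless Gaussian schemes \cite{gong}. The question therefore concerns loss together with thermal noise.

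In that setting the TMSV gains up to a factor of two over coherent light \cite{hao,shi}, an effect related to quantum illumination \cite{tan}. Bounds for arbitrary probes were derived by Gao and Wang \cite{gao}, by Gagatsos \emph{et al.} \cite{gagatsos} and, for adaptive protocols, by G\'orecki \emph{et al.} \cite{gorecki}. They show that squeezed light is optimal to leading order when each mode is bright. However, they rest on purification arguments that remain valid when an ancilla is added, so they cannot separate the two kinds of scheme. Ancilla-free optimality has been studied for other tasks, namely asymmetric target detection \cite{depalma} and loss estimation with Gaussian probes \cite{jonsson}. To our knowledge, the ancilla-free limit for phase estimation with thermal noise has not been determined.

In this paper we find that limit throughout the high-loss regime, and with it the exact benefit of an ancilla. The new ingredient is an exchange identity which holds for ancilla-free probes and fails in general for entangled ancillas. It tightens the known bound on the Fisher information per photon by a factor of up to two, to a value that can be approached.

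Section~\ref{sec:prelim} describes the channel, and Sec.~\ref{sec:qmet} defines the estimation task. The results are stated and derived in Sec.~\ref{sec:results}. Appendix~\ref{app:pairs} computes the precision of the photon-pair probes, and Appendix~\ref{app:coef} proves an inequality needed at lower loss.

\section{Preliminaries}
\label{sec:prelim}

The thermal-loss channel $\mathcal E$ maps each annihilation operator $a$ to $\sqrt\eta\,a+\sqrt{1-\eta}\,e$, where $0<\eta<1$ and $e$ is an independent thermal mode with mean photon number $n_T$. After division by $\sqrt\eta$ the output is $a+f$, and the noise $f$ has moments
\begin{align}
u&=\av{ff^\dagger}=\frac{1-\eta}{\eta}(n_T+1),\nn
v&=\av{f^\dagger f}=\frac{1-\eta}{\eta}\,n_T .
\end{align}
Note that $u-v=1/\eta-1>0$. The channel is entanglement breaking for $v\ge1$ \cite{holevoeb} and antidegradable for $u+v\ge1$ \cite{lami}. By \emph{high loss} we mean the intermediate condition
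\begin{equation}
u\ge1,\qquad\text{that is,}\qquad \eta\le\frac{n_T+1}{n_T+2}.
\end{equation}

The multimode displacement operators $W(\xi)=\exp\sum_l(\xi_la_l^\dagger-\bar\xi_la_l)$ satisfy $[a_l,W(\xi)]=\xi_lW(\xi)$ and
\begin{equation}
W(\xi)^\dagger W(\zeta)=e^{(p-\bar p)/2}W(\zeta-\xi),\quad p=\sum_l\bar\xi_l\zeta_l .
\label{eq:weyl}
\end{equation}
Define $T(\xi)=e^{(u+v)|\xi|^2/2}W(\xi/\sqrt\eta)$. In the Heisenberg picture the channel acts as $\mathcal E^\dagger[T(\xi)]=W(\xi)$. Equation~\eqref{eq:weyl} gives
\begin{equation}
T(\xi)^\dagger T(\zeta)=e^{(u+v)(p+\bar p)/2+(p-\bar p)/(2\eta)}\,T(\zeta-\xi),
\end{equation}
and since $1/\eta=1+u-v$,
\begin{equation}
\mathcal E^\dagger[T(\xi)^\dagger T(\zeta)]=e^{up+v\bar p}\,W(\xi)^\dagger W(\zeta).
\label{eq:product}
\end{equation}

To treat imperfect ancillas we use symmetric extensions (see, e.g., Ref.~\cite{lami}). A state $\sigma$ of the modes and an ancilla $A$ is \emph{extendible} if it is the marginal of a state $\omega$, on the modes, $A$ and a copy $A'$, that is invariant under swapping $A$ and $A'$. The canonical purification $\Psi$ of $\omega$, obtained by vectorising $\sqrt\omega$, then obeys
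\begin{equation}
S\Psi=\Psi,
\label{eq:sym}
\end{equation}
where $S$ swaps $A$ with $A'$ and also swaps their purifying copies. The operator $S$ is a Hermitian unitary and commutes with the mode operators. A state without ancilla is extendible, with $A$ one dimensional and $S=1$.

\section{Quantum metrology}
\label{sec:qmet}

The interferometer has a phase arm with modes $a_1,\dots,a_M$ and a reference arm with further modes. Both numbers of modes are finite but arbitrary, and every mode in either arm passes through $\mathcal E$. The phase shift is $U_\varphi=e^{i\varphi\hat N}$, where $\hat N=\sum_{l\le M}a_l^\dagger a_l$. A probe is any state $\sigma$ of the two arms, and possibly of an ancilla, in which $\hat N$ has finite mean $N$ and finite variance $V$. The output is
\begin{equation}
\rho_\varphi=(\mathcal E\otimes\mathrm{id}_A)[U_\varphi\sigma U_\varphi^\dagger].
\end{equation}
Any noise on the ancilla is included in $\sigma$. We take $V>0$, since otherwise $\rho_\varphi$ is constant. As in Ref.~\cite{huang}, only the photons in the phase arm are counted, and all measurements are allowed.

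The variance of an unbiased estimator from $\nu$ repetitions is at least $1/(\nu J)$, where $J$ is the quantum Fisher information (QFI) \cite{bc}. The channel commutes with $U_\varphi$, so $J$ does not depend on $\varphi$. We work at $\varphi=0$ and write $\rho$ and $\dot\rho$ for the state and its derivative there. The QFI is the best signal-to-noise ratio of a bounded observable (see, e.g., Ref.~\cite{gorecki}),
\begin{equation}
J=\sup_{O=O^\dagger}\frac{(\Tr\,\dot\rho O)^2}{\Tr\,\rho O^2}.
\label{eq:qfi}
\end{equation}
Lower bounds follow from error propagation, $J\ge(\partial_\varphi\av O)^2/\Delta^2O$. We apply this to polynomial observables only in states with finite moments of all orders, where it follows from Eq.~\eqref{eq:qfi} by truncation.

Our figure of merit is the QFI per photon. We write $\kappa_0$ for the supremum of $J/N$ over ancilla-free probes, and $\kappa_A$ for the supremum when a noiseless ancilla is allowed.

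\section{Results}
\label{sec:results}

The main result is that at high loss every extendible probe, and hence every ancilla-free probe, satisfies
\begin{equation}
\frac4J\ge\frac1V+\frac{u+v}{N}.
\label{eq:main}
\end{equation}
This is proved in Secs.~\ref{sec:bound} and \ref{sec:free}. Together with the schemes of Sec.~\ref{sec:anc}, it gives
\begin{equation}
\kappa_0=\frac{4\eta}{(1-\eta)(2n_T+1)},\qquad
\frac{\kappa_A}{\kappa_0}=\frac{2n_T+1}{n_T+1}
\label{eq:ratio}
\end{equation}
for all $u\ge1$. Section~\ref{sec:lossy} finds how much loss the ancilla can tolerate, Sec.~\ref{sec:lower} treats $u<1$, and Sec.~\ref{sec:trans} extends the limit to the estimation of $\eta$.

Our benchmark is a single mode with real displacement $\alpha$, squeezed so that $i(a^\dagger-a)$ has variance $e^{-2r}$. Homodyne detection of this quadrature at the rescaled output has slope $2\alpha$ and variance $e^{-2r}+u+v$. This gives the known result \cite{gorecki}
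\begin{equation}
J\ge\frac{4\alpha^2}{e^{-2r}+u+v},\qquad N=\alpha^2+\sinh^2r .
\label{eq:sq}
\end{equation}
Letting $\alpha\to\infty$ and then $r\to\infty$ shows that $\kappa_0\ge4/(u+v)$ for every channel.

\subsection{A bound that distinguishes ancilla-free probes}
\label{sec:bound}

Let
\begin{equation}
h(x,y)=\sum_{j,k\ge0}h_{jk}\frac{x^jy^k}{j!\,k!}
\end{equation}
be an entire function with real coefficients, such that $e^xh(x,y)$ changes sign when $x$ and $y$ are exchanged. This forces $h_{00}=0$ and $h_{01}=-h_{10}$. We will show that
\begin{equation}
\frac4J\ge\frac1V+\frac{u+h_{10}}{N}+\frac{v-h_{10}}{N+M}
\label{eq:general}
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(a)] the probe is arbitrary and $h=0$;
\item[(b)] the probe is extendible and $|h_{jk}|\le u^jv^k$ for all $j,k$;
\item[(c)] the probe is ancilla-free and $h_{jk}\ge-u^jv^k$ for all $j,k$.
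\end{enumerate}
Throughout, $0^0=1$. Case (a) is the multimode form of the bound of Gao and Wang \cite{gao}. Its last term vanishes when the light is spread over many modes. Cases (b) and (c) move weight from that term to one that is independent of $M$.

\emph{Choice of observables.} Finite sums of operators $W(\xi)\otimes R$, with $R$ bounded on $A$, form a unital $*$-algebra with trivial commutant. By Kaplansky's density theorem \cite{kaplansky}, every bounded Hermitian operator is the strong limit of a bounded net of Hermitian elements of this algebra. Both traces in Eq.~\eqref{eq:qfi} converge along such a net. It is therefore enough to consider
\begin{equation}
O=\sum_\xi T(\xi)\otimes R_\xi,\qquad R_{-\xi}=R_\xi^\dagger,
\end{equation}
where $\xi$ runs over a finite set closed under $\xi\to-\xi$. The vectors $\xi$ have components in both arms.

\emph{The noise.} In cases (b) and (c), take $\Psi$ and $S$ as in Eq.~\eqref{eq:sym}. In case (a), take any purification $\Psi$ of $\sigma$ and set $S=1$. Let $\Pi_\pm=(1\pm S)/2$ and $\psi_\xi=[W(\xi)\otimes R_\xi]\Psi$, and define
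\begin{align}
w^\pm_{jk}&=\frac1{j!\,k!}\sum_{\xi,\zeta}p^j\bar p^{\,k}\av{\psi_\xi|\Pi_\pm|\psi_\zeta}\nn
&=\frac1{j!\,k!}\Big\|\sum_\xi\xi^{\otimes j}\otimes\bar\xi^{\otimes k}\otimes\Pi_\pm\psi_\xi\Big\|^2\ge0 .
\label{eq:weights}
\end{align}
Expanding the exponential in Eq.~\eqref{eq:product} gives
\begin{equation}
\Tr\,\rho O^2=\sum_{j,k}u^jv^k\,(w^+_{jk}+w^-_{jk}).
\label{eq:noise}
\end{equation}
This is an operator analogue of the classical expansion of a Gaussian variance in squared derivatives \cite{houdre}. All series here converge absolutely, because the sums over $\xi$ and $\zeta$ are finite.

\emph{The exchange identity.} Suppose that the probe is extendible, and write $R'=SRS$ for the copy of $R$ on $A'$. Equations~\eqref{eq:weyl} and \eqref{eq:sym} give
\begin{align}
&e^{-p}\av{\psi_\xi|S|\psi_\zeta}\nn
&\qquad=e^{-(p+\bar p)/2}\av{\Psi|W(\zeta-\xi)R_{-\xi}R'_\zeta|\Psi}.
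\label{eq:kernel}
\end{align}
Consider the substitution $(\xi,\zeta)\to(-\zeta,-\xi)$. It exchanges $p$ with $\bar p$ and leaves $\zeta-\xi$ unchanged. Because operators on $A$ and $A'$ commute, it turns $R_{-\xi}R'_\zeta$ into
\begin{equation}
R_\zeta R'_{-\xi}=S\,R_{-\xi}R'_\zeta\,S .
\end{equation}
By Eq.~\eqref{eq:sym}, the quantity in Eq.~\eqref{eq:kernel} is therefore invariant. On the other hand, $e^ph(p,\bar p)$ changes sign. The product of the two sums to zero over $\xi$ and $\zeta$, that is,
\begin{equation}
\sum_{j,k}h_{jk}\,(w^+_{jk}-w^-_{jk})=0 .
\label{eq:exchange}
\end{equation}
In case (a) this equation holds trivially.

Now add Eq.~\eqref{eq:exchange} to Eq.~\eqref{eq:noise}. The coefficient of $w^\pm_{jk}$ becomes $u^jv^k\pm h_{jk}$. In cases (a) and (b) all these coefficients are nonnegative. In case (c) those of $w^+_{jk}$ are nonnegative, and $w^-_{jk}=0$. Keeping three terms, we find
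\begin{equation}
\Tr\,\rho O^2\ge w^+_{00}+(u+h_{10})w^+_{10}+(v-h_{10})w^+_{01}.
\label{eq:noisebound}
\end{equation}

\emph{The signal.} Let $Q=\mathcal E^\dagger[O]=\sum_\xi W(\xi)\otimes R_\xi$ and $D_l=[a_l,Q]$. These operators are bounded, and
\begin{equation}
D_l\Psi=\sum_\xi\xi_l\psi_\xi,\qquad D_l^\dagger\Psi=-\sum_\xi\bar\xi_l\psi_\xi .
\end{equation}
The slope is $g=\Tr\,\dot\rho O=2\,\mathrm{Im}\av{\hat N\Psi|Q\Psi}$. Expectation values of $Q$ are real, so we may replace $\hat N$ by $\hat N-N$ or by $\sum_{l\le M}a_la_l^\dagger$. Commuting one mode operator through $Q$ then gives the three forms
\begin{align}
g&=2\,\mathrm{Im}\av{(\hat N-N)\Psi|Q\Psi}\nn
&=2\,\mathrm{Im}\sum_{l\le M}\av{a_l\Psi|D_l\Psi}\nn
&=2\,\mathrm{Im}\sum_{l\le M}\av{D_l^\dagger\Psi|a_l^\dagger\Psi}.
\end{align}
The vectors $(\hat N-N)\Psi$, $a_l\Psi$ and $a_l^\dagger\Psi$ are fixed by $S$, so $\Pi_+$ can be inserted in each inner product. The Cauchy--Schwarz inequality yields
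\begin{equation}
\frac{g^2}4\le\min\{Vw^+_{00},\;Nw^+_{10},\;(N+M)w^+_{01}\}.
\label{eq:signal}
\end{equation}
Substituting this into Eq.~\eqref{eq:noisebound} and using Eq.~\eqref{eq:qfi} proves Eq.~\eqref{eq:general}.

\subsection{Squeezed light compared to all ancilla-free schemes}
\label{sec:free}

Assume that $u+v\ge1$, let $\mu=\min\{u,1\}$, and choose
\begin{equation}
h(x,y)=e^{-x}\big[e^{vx+(1-\mu)y}-e^{(1-\mu)x+vy}\big].
\end{equation}
This has the required antisymmetry, and its coefficients are
\begin{equation}
h_{jk}=(v-1)^j(1-\mu)^k-(-\mu)^jv^k .
\end{equation}

We check condition (b). If $v\le1$, then $0\le1-v\le\mu$ and $0\le1-\mu\le v$, so that
\begin{equation}
|h_{jk}|=\mu^jv^k-(1-v)^j(1-\mu)^k\le u^jv^k .
\end{equation}
If $v>1$, then $u>v>1$ and $\mu=1$. For $k\ge1$ we have $|h_{jk}|=v^k\le u^jv^k$. For $k=0$ and $j\ge1$ we have $|h_{j0}|\le(v-1)^j+1\le v^j\le u^j$.

Since $h_{10}=v+\mu-1\le v$, every extendible probe obeys
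\begin{equation}
\frac4J\ge\frac1V+\frac{u+\min\{v,\,u+v-1\}}{N}.
\label{eq:anti}
\end{equation}
For $u\ge1$ this is Eq.~\eqref{eq:main}. Comparison with Eq.~\eqref{eq:sq} shows that $\kappa_0=4/(u+v)$, which is the first part of Eq.~\eqref{eq:ratio}.

At high loss, one bright squeezed mode with homodyne detection is thus asymptotically optimal among all ancilla-free schemes. Neither non-Gaussian states nor unlimited light in the reference arm can raise the limit. Setting $r=0$ in Eq.~\eqref{eq:sq} shows in addition that a coherent state saturates Eq.~\eqref{eq:main} for every $N$. It is exactly optimal among ancilla-free probes with $V\le N$.

\subsection{Ancilla-assisted schemes compared to the ancilla-free limit}
\label{sec:anc}

Let one mode $a$ of a TMSV enter the phase arm, and keep the other mode $b$. We measure the correlation $X=i(a^\dagger b^\dagger-ab)$, which also appears in the observable of Ref.~\cite{huang}, with $a$ replaced by the rescaled output. For real $C=\av{ab}$, the slope is $2C$ and the noise adds $u(N_b+1)+vN_b$ to the variance, where $N_b=\av{b^\dagger b}$. By Wick's theorem the input variance is
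\begin{equation}
\Delta^2X=2NN_b+N+N_b+1-2C^2 .
\label{eq:wick}
\end{equation}
The TMSV has $N_b=N$ and $C^2=V=N(N+1)$, so $\Delta^2X=1$. Error propagation then meets case (a) of Eq.~\eqref{eq:general} with $M=1$, and we recover its known QFI in the form
\begin{equation}
\frac{4N}{J_{\rm TMSV}}=u+v-\frac{v-1}{N+1}.
\label{eq:tmsv}
\end{equation}

If $v>1$, then also $u>1$ and Eq.~\eqref{eq:main} applies. A single TMSV of any brightness therefore beats every ancilla-free probe with the same $N$. If $v\le1$, then $J_{\rm TMSV}/N\le4/(u+v)\le\kappa_0$. Hence
\begin{equation}
J_{\rm TMSV}>\kappa_0N\quad\Longleftrightarrow\quad\eta<\frac{n_T}{n_T+1}.
\end{equation}
The threshold is the one at which the channel becomes entanglement breaking.

In the scheme of Ref.~\cite{huang} the signal is first divided equally between the two arms. Then $N_b=2N$ and $C^2=N(2N+1)$, and Eq.~\eqref{eq:wick} gives $\Delta^2X=N+1$. Consequently
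\begin{equation}
\frac{4N}{J}\le u+v-\frac{v-1-N}{2N+1}.
\end{equation}
That scheme, too, beats all ancilla-free probes whenever $N<v-1$.

It remains to find $\kappa_A$. Case (a) gives $\kappa_A\le4/u$. In Appendix~\ref{app:pairs} we approach this value with a squeezed state of signal--ancilla photon pairs, spread over many modes. Thus
\begin{equation}
\kappa_A=\frac4u=\frac{4\eta}{(1-\eta)(n_T+1)}
\label{eq:kA}
\end{equation}
for every channel, which completes the proof of Eq.~\eqref{eq:ratio}.

As an example, take $\eta=0.1$ and $n_T=1$, so that $u=18$ and $v=9$. The QFI per photon is $4/28$ for a coherent state and at most $4/27$ for any ancilla-free probe. It is $4/23$ for a TMSV with $N=1$, and approaches $4/18$ for the best ancilla-assisted probes.

\subsection{Lossy ancillas}
\label{sec:lossy}

Suppose that $u\ge1$ and that the ancilla consists of modes with pure loss of transmissivity $\eta_A$. We allow any number of ancilla modes and any encoding. Then
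\begin{equation}
\sup\frac JN=
\begin{cases}
4/(u+v),&\eta_A\le1/2,\\
4/u,&\eta_A>1/2.
\end{cases}
\label{eq:storage}
\end{equation}

For $\eta_A\le1/2$, the loss can be realised by splitting each ancilla mode on a balanced beam splitter and attenuating both outputs with transmissivity $2\eta_A$. Either set of outputs can serve as $A$. The probe is therefore extendible, and Eqs.~\eqref{eq:main} and \eqref{eq:sq} give the first line.

For $\eta_A>1/2$, the pure-loss channel has positive quantum capacity \cite{hw,wolf}. Sufficiently many modes can then store a finite-dimensional system with arbitrarily small error. The probes of Appendix~\ref{app:pairs} have a finite-dimensional ancilla and bounded $\hat N$. As the storage error tends to zero, $N$ is unchanged and both traces in Eq.~\eqref{eq:qfi} tend to their ideal values for each fixed $O$. This gives the second line.

\subsection{Photon pairs compared to squeezed light at lower loss}
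\label{sec:lower}

We now take $u<1$ and $n_T>0$. Equations~\eqref{eq:anti} and \eqref{eq:kA} show that $\kappa_A>\kappa_0$ as long as $u+v>1$, that is, for
\begin{equation}
\eta<\frac{2n_T+1}{2n_T+2}.
\label{eq:strict}
\end{equation}
An ancilla is thus strictly beneficial in the whole interior of the antidegradable region. Some such restriction is necessary. If $\mathcal E$ has positive quantum capacity \cite{hw,mele}, the argument of Sec.~\ref{sec:lossy} lets us encode the ancilla in the reference arm, whose photons are not counted, and then $\kappa_0=\kappa_A$.

For $u<1$, squeezed light also has an ancilla-free competitor. Appendix~\ref{app:pairs} shows that a squeezed state of photon pairs, with both photons in the phase arm, approaches $J/N=4/[u+(u^2+v^2)/2]$. Taking the better of the two probes, we have $\kappa_0\ge4/(u+\epsilon)$, where
\begin{equation}
\epsilon=\min\Big\{v,\ \frac{u^2+v^2}2\Big\}.
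\end{equation}
This lower bound is the exact limit under an explicit condition:
\begin{equation}
\kappa_0=\frac4{u+\epsilon}\qquad\text{if}\qquad u^2v\ge\epsilon-\frac{v^4}{4\epsilon}.
\label{eq:lower}
\end{equation}
To prove it, we apply Eq.~\eqref{eq:general} with
\begin{equation}
h(x,y)=\epsilon\,(x-y)\,e^{-x+t(x+y)},\qquad t=\frac{v^2}{2\epsilon}.
\label{eq:h2}
\end{equation}
Here $e^xh$ is antisymmetric and $h_{10}=\epsilon\le v$. Appendix~\ref{app:coef} shows that the condition in Eq.~\eqref{eq:lower} implies (c), so that $4N/J\ge u+\epsilon$.

Within this region, the optimal probe changes from squeezed light to photon pairs on the curve $u^2+v^2=2v$. For example, $\eta=10/11$ and $n_T=8$ give $u=0.9$, $v=0.8$ and $\epsilon=0.725$. The condition holds, and $\kappa_0=4/1.625$, whereas Eq.~\eqref{eq:sq} reaches only $4/1.7$. In particular, Eq.~\eqref{eq:main} does not extend to all antidegradable channels.

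\subsection{Estimation of the transmissivity}
\label{sec:trans}

The same argument applies when the parameter is the transmissivity of the $M$ modes, with the background $N_B=(1-\eta)n_T$ held fixed as in quantum illumination. If the transmissivity changes from $\eta$ to $\lambda^2\eta$, the image of $T(\xi)$ on each of these modes becomes
\begin{equation}
e^{(\lambda^2-1)|\xi|^2/2}W(\lambda\xi)=e^{-|\xi|^2/2}e^{\lambda\xi a^\dagger}e^{-\lambda\bar\xi a}.
\end{equation}
The slope with respect to $\lambda$ at $\lambda=1$ is therefore $g=2\,\mathrm{Re}\sum_{l\le M}\av{a_l\Psi|D_l\Psi}$, and again $g^2\le4Nw^+_{10}$. For $u\ge1$ and an extendible probe, we have shown that $\Tr\,\rho O^2\ge(u+v)w^+_{10}$. Converting from $\lambda$ to $\eta$ divides the QFI by $4\eta^2$, so
\begin{equation}
J_\eta\le\frac{N}{\eta^2(u+v)}=\frac{N}{\eta\,(2N_B+1-\eta)}.
\end{equation}
Bright amplitude-squeezed light approaches this value, by the calculation leading to Eq.~\eqref{eq:sq}. The bound of Nair and Gu \cite{nairgu}, which allows an ancilla, has $N_B$ in place of $2N_B$.

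\section{Conclusion}

We have determined the best precision per photon of an ancilla-free interferometer with high loss and thermal noise. Squeezed light with homodyne detection approaches it, and a noiseless ancilla improves the Fisher information by exactly $(2n_T+1)/(n_T+1)$. Beyond the entanglement-breaking threshold, a single TMSV already outperforms every ancilla-free probe. An advantage at high loss requires an ancilla that keeps more than half of its light.

At lower loss the advantage remains strict throughout Eq.~\eqref{eq:strict}, and Eq.~\eqref{eq:lower} gives the exact limit in a region where the optimal probe can be non-Gaussian. We have not determined $\kappa_0$ for the remaining channels with $u<1$ and zero quantum capacity. Other choices of $h$ in Eq.~\eqref{eq:general} may reduce this gap.

\appendix

\section{Squeezed states of photon pairs}
\label{app:pairs}

The construction adapts the idea of attaining a noisy precision bound by squeezing a collective variable, which Zhou and Jiang developed for general finite-dimensional channels \cite{zhou}.

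Take $L$ pairs of modes $(a_l,b_l)$ and let $K=L^{-1/2}\sum_la_lb_l$. The normalised states $\ket m\propto K^{\dagger m}\ket0$ contain $m$ pairs, and the SU(1,1) commutation relations give
\begin{equation}
K^\dagger\ket m=\sqrt{(m+1)(1+m/L)}\;\ket{m+1}.
\end{equation}
Their span is also invariant under $K$. For $L\to\infty$ at fixed $m$, the operator $K$ thus acts as an annihilation operator.

The probe is the normalised state proportional to $\sum_{m\le m_0}\chi_m\ket m$, where $\chi_m$ are the real Fock amplitudes of the state used in Eq.~\eqref{eq:sq}. Let $X=i(K^\dagger-K)$, and let $\bar m$ be the mean number of pairs. Taking $L\to\infty$ and then $m_0\to\infty$ gives
\begin{equation}
\av K\to\alpha,\quad\Delta^2X\to e^{-2r},\quad\bar m\to\alpha^2+\sinh^2r .
\end{equation}

We measure $X$ on the rescaled outputs. The channel adds a term $Y$ to $K$. Averaging over the thermal noise alone makes $Y$ and $Y^2$ vanish, so the output variance is $\Delta^2X+\av{YY^\dagger+Y^\dagger Y}$.

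If the $b_l$ form the ancilla, then $Y=L^{-1/2}\sum_lf_lb_l$ and
\begin{equation}
\av{YY^\dagger+Y^\dagger Y}=u+(u+v)\bar m/L .
\end{equation}
The slope is $2\av K$ and $N=\bar m$. Hence
\begin{equation}
\kappa_A\ge\frac{4\alpha^2}{(\alpha^2+\sinh^2r)(e^{-2r}+u)}.
\end{equation}

If instead the $b_l$ also lie in the phase arm, with noise operators $f'_l$, then $Y=L^{-1/2}\sum_l(f_lb_l+a_lf'_l+f_lf'_l)$ and
\begin{equation}
\av{YY^\dagger+Y^\dagger Y}=2u+u^2+v^2+2(u+v)\bar m/L .
\end{equation}
Now the slope is $4\av K$ and $N=2\bar m$. Hence
\begin{equation}
\kappa_0\ge\frac{8\alpha^2}{(\alpha^2+\sinh^2r)(e^{-2r}+2u+u^2+v^2)}.
\end{equation}
Letting $\alpha\to\infty$ and then $r\to\infty$ gives the two values used in the main text.

\section{Coefficients for the bound at lower loss}
\label{app:coef}

Let $0<v<u<1$, and assume the condition in Eq.~\eqref{eq:lower}. Since $\epsilon\ge v^2$, we have $0<t\le1/2$. With $s=1-t$, the function in Eq.~\eqref{eq:h2} has coefficients
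\begin{equation}
h_{jk}=(-1)^{j+1}\epsilon\,s^jt^k\Big(\frac js+\frac kt\Big).
\end{equation}
Condition (c) holds for odd $j$, where $h_{jk}\ge0$. For $j=2m$ we must show that $q_{mk}=-h_{2m,k}/(u^{2m}v^k)$ is at most one. Set
\begin{equation}
z=\frac{s^2}{u^2},\qquad\beta=\frac tv=\frac v{2\epsilon},\qquad\tau=\frac ts\le1 .
\end{equation}
Using $\epsilon/t=1/(2\beta^2)$, we obtain
\begin{equation}
q_{mk}=\tfrac12\,z^m\beta^{k-2}(k+2m\tau).
\end{equation}
Two of these numbers are bounded by the definition of $\epsilon$ and by our assumption, respectively:
\begin{align}
q_{10}&=\frac{z\tau}{\beta^2}=\frac{2\epsilon-v^2}{u^2}\le1,\\
q_{11}&=\frac{z(1+2\tau)}{2\beta}=\frac{\epsilon(1-t^2)}{u^2v}\le1 .
\end{align}
We show that they control all the others.

Suppose first that $\epsilon=v$. Then $\beta=1/2$ and $z(1+2\tau)\le1$. For $k\ge1$,
\begin{equation}
q_{mk}\le z^m(1+2m\tau)\le z^m(1+2\tau)^m\le1 .
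\end{equation}
For $k=0$ and $m\ge2$, Bernoulli's inequality gives
\begin{equation}
q_{m0}=4m\tau z^m\le(1+m\tau)^2z^m\le(1+2\tau)^mz^m\le1 .
\end{equation}
The remaining terms are $q_{00}=0$ and $q_{10}$.

Suppose next that $\epsilon<v$. Then $\beta>1/2$ and $q_{10}=1$, so $z\tau=\beta^2$. The bound on $q_{11}$ becomes
\begin{equation}
z\le2\beta(1-\beta)\le\tfrac12 .
\end{equation}
Since $\beta^2=z\tau\le z$, it also implies $\beta\le2/3$. The numbers $q_{0k}=k\beta^{k-2}/2$ satisfy $q_{01}<1$ and $q_{02}=1$, and do not increase for $k\ge2$. By the binomial theorem,
\begin{equation}
q_{1k}=\beta^k+\tfrac12kz\beta^{k-2}\le\beta^k+k\beta^{k-1}(1-\beta)\le1 .
\end{equation}
Finally, $q_{m+1,k}\le2z\,q_{mk}\le q_{mk}$ for $m\ge1$. This establishes condition (c).

\end{document}
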